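\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the compound Poisson law at periodic orbits
of two-dimensional hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Carney, Nicol and Zhang on hyperbolic
surface maps with singularities, such as Sinai billiards with finite or
infinite horizon. It states that the visits to shrinking adapted balls around
a point $\zeta$ of period $q$ converge to a P\'olya--Aeppli process with
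parameter $\theta=1-1/|DT^q_u(\zeta)|$. We pull the ball back to a thin strip
along the stable manifold of $\zeta$ and condition on unstable manifolds. The
normalized conditional measure of the strip converges in $L^1$, and the mean
ergodic theorem then supplies all the independence that is needed. No Young
tower, decay of correlations, growth lemma or estimate of short returns is
used, and the measure need not be mixing.
\end{abstract}

\centerline{AMS classification numbers: 37D50, 37A25}

\section{Motivation and related work}

Dispersing billiards \cite{Sinai,CM} are the basic examples of hyperbolic
maps with singularities. A natural statistical question about such a system
$(M,T,\mu)$ is how the visits of an orbit to a small neighbourhood of a point
$\zeta$ are distributed in time. Equivalently, one takes an observable $\phi$
maximized at $\zeta$ and asks when $X_n=\phi\circ T^n$ exceeds a high level.
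For typical $\zeta$ the limit is a Poisson process \cite{FHN}. If $\zeta$ is
periodic, the visits come in clusters. This was observed by Hirata
\cite{Hirata} for Axiom~A maps. Compound Poisson limits at periodic points
were obtained for sufficiently mixing measures in \cite{HV09}, for expanding
maps in \cite{FFT} and for toral automorphisms in \cite{CFFHN}.

Carney, Nicol and Zhang \cite{CNZ} treated maps with singularities. They
appeal to a general criterion from extreme value theory \cite{FFT}, which has
a long range condition and a short range condition. They check the first by
exponential decay of correlations on a Young tower, and the second by the
growth lemma for standard families. The later frameworks of P\`ene and Saussol
\cite{PS}, Haydn and Vaienti \cite{HV20} and Yang \cite{Yang} allow more
general targets, and their applications to hyperbolic maps also rest on rates
of mixing.

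The work closest to ours in method is that of Zweim\"uller \cite{Z22}. He
showed that ergodicity is enough if the normalized indicators of the targets,
pushed forward for a negligible time, lie in a compact subset of $L^1$. This
is natural for expanding maps. It fails for invertible maps, where the image
of a target is as small as the target itself. Our observation is that
compactness is restored if one moves the target \emph{backwards} and then
averages it over unstable manifolds. The averaging costs nothing in the limit
because, as in Hopf's argument, points of one unstable manifold have almost
the same past. Compactness comes from dominated convergence, with the inverse
length of the unstable manifold as the dominating function.

Our use of the mean ergodic theorem is taken from \cite{Z22} and goes back to
Eagleson \cite{Eagleson}. Preimages of a neighbourhood of a fixed point are
used for interval maps in \cite{Z19}. The recursion that ends the proof is a
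Laplace transform version of the one of Hirata, Saussol and Vaienti
\cite{HSV}.

\subsection{Main assumptions}

We recall the part of the setting of \cite{CNZ} that we need. Let $M$ be a
compact Riemannian surface and $T\colon\Omega\to T\Omega$ a $C^{1+\gamma}$
diffeomorphism between open subsets of $M$. The singularity sets
$S_1=M\setminus\Omega$ and $S_{-1}=M\setminus T\Omega$ are finite or countable
unions of compact curves and contain $\partial M$. On each component of
$T\Omega$ the map $T^{-1}$ extends continuously to the closure. Let $\mu$ be
an ergodic invariant probability measure. The letter $C$ denotes constants
whose value may change.

\begin{itemize}
\item[(\textbf{h1})] \textbf{Cones.} There are continuous, uniformly
transversal cone fields $C^u$, $C^s$ and a constant $\Lambda>1$ such that $DT$
preserves $C^u$ and expands its vectors by at least $\Lambda$, and $DT^{-1}$
does the same for $C^s$.
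\end{itemize}

An unstable curve is a curve tangent to $C^u$. It is an unstable manifold if
all its preimages are unstable curves. Let $W(z)$ be the maximal unstable
manifold through $z$, taken without its endpoints, and $|W(z)|$ its length.
The measure $\mu$ is assumed to be SRB: the curves $W(z)$ form a measurable
partition mod~$0$, and the conditional probabilities $\mu_W$ have densities
$\rho_W$ with respect to arclength.

\begin{itemize}
\item[(\textbf{h2})] \textbf{Singularities.}
$\mu\{z:\dist(z,S_1)<\eps\}\le C\eps$ for all $\eps>0$.
\item[(\textbf{h3})] \textbf{Regularity.} The unstable manifolds belong to a
$T$-invariant class of unstable curves of bounded length and curvature. For
some $\gamma_0>0$, the Jacobian $\cJ$ of $T^{-1}$ along any such curve
satisfies $|\ln\cJ(z)-\ln\cJ(z')|\le C\dist(z,z')^{\gamma_0}$.
\end{itemize}

In \cite{CNZ} one also assumes mixing, time reversibility, absolute continuity
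of the stable holonomy, further properties of the singularities and a one-step
expansion estimate (\textbf{h4}). We use none of these.

Fix a hyperbolic periodic point $\zeta$ of prime period $q\ge1$ whose orbit
avoids $S_1\cup S_{-1}$. In \cite{CNZ} the measure $\mu$ is taken to have a
density of order one near $\zeta$. This is not in the numbered list of
hypotheses there, but it is invoked in Section~5 of that paper. We need only
the following weaker property, which allows $\mu$ to be singular.

\begin{itemize}
\item[(\textbf{h0})] \textbf{Mass near $\zeta$.} For every short arc $\Gamma$
of $W^s(\zeta)$ with $\zeta$ in its interior,
\[
\limsup_{\eps\to0}\ \eps^{-1}\mu\{z:\dist(z,\Gamma)<\eps\}>0 .
\]
\end{itemize}

\begin{remark}
Clearly (\textbf{h0}) holds if $\mu$ dominates a positive multiple of area
near $\zeta$, as it always does for billiards. Some hypothesis of this kind is
unavoidable, since the others do not even place $\zeta$ in the support of
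$\mu$: take two disjoint billiard tables, with $\mu$ on one and $\zeta$ on the
other. See also \cite[Section~4]{Z19} for an interval map where a density
vanishing at a fixed point changes the extremal index.
\end{remark}

\subsection{Statement of the main results}

We use the adapted metric $d$ of \cite{CNZ}. Near $\zeta$, the stable and
unstable manifolds are extended to two H\"older foliations by stable and
unstable curves. Sliding $z$ along them gives a point of $W^u(\zeta)$ and a
point of $W^s(\zeta)$. Then $d(z,\zeta)$ is the larger of the distances from
these two points to $\zeta$, measured along $W^u(\zeta)$ and $W^s(\zeta)$. As
usual, H\"older continuity is understood to include the tangent directions. We
only use that they are continuous at $\zeta$. Put
\[
\phi(z)=-\ln d(z,\zeta),\qquad X_j=\phi\circ T^j,\qquad
\theta=1-\frac1{|DT^q_u(\zeta)|},
\]
where $DT^q_u(\zeta)$ is the unstable eigenvalue of $DT^q(\zeta)$. Both
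theorems hold under the assumptions above.

\begin{theorem}\label{thm:max}
Let $M_n=\max\{X_0,\dots,X_{n-1}\}$. If $n\mu(X_0>u_n)\to\tau\ge0$, then
\[
\lim_{n\to\infty}\mu(M_n\le u_n)=e^{-\theta\tau}.
\]
For $\tau>0$ this applies to the levels
$u_n=\inf\{u:\mu(X_0\le u)\ge1-\tau/n\}$.
\end{theorem}

Given levels $u_n$, put $v_n=1/\mu(X_0>u_n)$. The rare event point process on
$[0,\infty)$ is
\[
N_n(J)=\#\{j\ge0:\ j\in v_nJ,\ X_j>u_n\}.
\]
A compound Poisson process of intensity $\theta$ and multiplicity law $G$ is
obtained from a Poisson process of intensity $\theta$ by giving its points
independent masses with law $G$.

\begin{theorem}\label{thm:repp}
Suppose that $\mu(X_0>u_n)\to0$, as is the case when $n\mu(X_0>u_n)\to\tau$.
Then $N_n$ converges in distribution to the compound Poisson process of
intensity $\theta$ and multiplicity law $G(k)=\theta(1-\theta)^{k-1}$,
$k\ge1$.
\end{theorem}

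\section{Laplace transform scheme of proof}\label{sec:scheme}

In this section we derive both theorems from two conditions, which are checked
in Sections~\ref{sec:S} and~\ref{sec:P}.

Let $F=T^q$ and let $\lambda>1>\kappa$ be the moduli of the eigenvalues of
$DF(\zeta)$, so that $1-\theta=\lambda^{-1}$. Near a saddle fixed point, a
$C^{1+\gamma}$ surface diffeomorphism is $C^1$ conjugate to its derivative.
This is Hartman's theorem \cite{Hartman}; see \cite{Newhouse} for $\gamma<1$.
So there are $C^1$ coordinates centred at $\zeta$ in which
$F(x,y)=(\pm\lambda x,\pm\kappa y)$. Write
\[
V(\eps,s)=\{|x|<\eps,\ |y|<s\},\qquad Q(r)=V(r,r).
\]
Scale the axes so that the two coordinate vectors at $\zeta$ have the same
small length $\alpha$. Then the chart and the formula for $F$ are valid on a
neighbourhood of $\overline{Q(2)}$, and the sets $T^jQ(2)$, $0\le j<q$, are
disjoint. By (\textbf{h1}), unstable curves in $Q(2)$ are graphs $y=y(x)$ of
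bounded slope.

Put $\|z\|=\max\{|x|,|y|\}$ for $z=(x,y)$. The directions of the two
foliations tend to those of the axes at $\zeta$, so the leaves through $z$
meet the axes at $x+o(\|z\|)$ and $y+o(\|z\|)$. Hence
\begin{equation}\label{eq:metric}
d(z,\zeta)=(\alpha+o(1))\|z\|\qquad\text{as }z\to\zeta .
\end{equation}

The first condition says that thin strips along $W^s(\zeta)$ have a limiting
profile. The second says that the unstable manifold of a point almost
determines its past visits to $Q(r)$.

\medskip
\noindent\textbf{Condition S.} For each $s\in(0,1]$ there is $g_s\in L^1(\mu)$
such that
\[
\eps^{-1}\mu_{W(\cdot)}\bigl(V(\eps,s')\bigr)\longrightarrow g_s
\quad\text{in }L^1(\mu)\qquad\text{as }\eps\to0,\ s'\to s .
\]
The numbers $c(s)=\int g_s\,d\mu$ are positive and satisfy
$c(\kappa s)=\lambda^{-1}c(s)$.

\medskip
\noindent\textbf{Condition P.} For each $t>0$, the measure of
\[
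B(r,t)=\bigl\{z:\ 0<\mu_{W(z)}(T^jQ(r))<1
\text{ for some }1\le j\le t/\mu(Q(r))\bigr\}
\]
tends to $0$ as $r\to0$.

\subsection{Reduction to squares}

Given $r\in(0,1]$, write $r=s\kappa^k$ with $s\in(\kappa,1]$ and an integer
$k=O(|\ln r|)$. Put $\eps=r\lambda^{-k}$ and
\[
V_i=V(\eps,\kappa^is),\qquad\text{so that}\qquad
F^kV_i=V(r,\kappa^ir),\qquad i\ge0 .
\]
Every sequence $r\to0$ has a subsequence along which $s$ tends to some
$s_*\in[\kappa,1]$. Along it, for fixed $i$ and any $b\to1$, invariance and
Condition~S give
\begin{equation}\label{eq:size}
\mu\bigl(V(br,b\kappa^ir)\bigr)=\mu\bigl(V(b\eps,b\kappa^is)\bigr)
\sim\lambda^{-i}c(s_*)\,\eps .
\end{equation}
Also $Q(r)\subset V(r,1)$. Consequently
\begin{equation}\label{eq:squares}
0<\mu(Q(r))\le Cr,\qquad\text{and}\qquad
\mu(Q(r'))\sim\mu(Q(r))\ \text{ if }r\to0,\ r'/r\to1 .
\end{equation}

Let $U=\{\phi>u\}$, $p=\mu(U)$, $r=e^{-u}/\alpha$ and $R=Q(r)$. By
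\eqref{eq:metric}, $U$ and $R$ both lie between two squares of radii
$(1+o(1))r$ as $u\to\infty$. Thus $p>0$ for every $u$, and
\begin{equation}\label{eq:replace}
\mu(R)\sim p,\qquad \mu(U\triangle R)=o(p),\qquad kp\to0
\qquad\text{as }u\to\infty .
\end{equation}
Since $p>0$ for every $u$, the hypothesis $\mu(X_0>u_n)\to0$ forces
$u_n\to\infty$. We now take $u=u_n$ and suppress $n$. It suffices to prove
Theorem~\ref{thm:repp} along subsequences on which $s\to s_*$, so we assume
this. Then $p\sim c(s_*)\eps$.

Fix a step function $h\ge0$ on $\mathbb R$, with finitely many steps, which
vanishes outside an interval $[0,t)$. Put $h_j=h(jp)$ and
$m_*=\lceil t/p\rceil$. For integers $m\le m_*$ define
\[
f_m=\exp\Bigl(-\sum_{j\ge1}h_{m-j}\,\I_R\circ T^{-j}\Bigr),\qquad
L_m=\int f_m\,d\mu .
\]
Thus $0\le f_m\le1$, and $L_m=1$ for $m\le0$. We have
$f_{m_*}\circ T^{m_*}=\exp(-\sum_jh_j\I_R\circ T^j)$ and
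$m_*\mu(U\triangle R)\to0$. Therefore the Laplace functional of $N_n$ is
\begin{equation}\label{eq:laplace}
\int\exp\Bigl(-\int h\,dN_n\Bigr)\,d\mu=L_{m_*}+o(1).
\end{equation}
Integrating the identity $f_{m+1}\circ T=e^{-h_m\I_R}f_m$ gives the recursion
\begin{equation}\label{eq:recursion}
L_{m+1}=L_m-(1-e^{-h_m})\int_Rf_m\,d\mu .
\end{equation}

\subsection{Independence of the strips from the past}

\begin{lemma}\label{lem:indep}
For each fixed $i\ge0$, uniformly in $m\le m_*$,
\[
\int_{V_i}f_m\,d\mu=\lambda^{-i}p\,L_m+o(p).
\]
\end{lemma}

\begin{proof}
Let $m\le m_*$ depend on $n$ in an arbitrary way. Put $f=f_m$,
$g=g_{\kappa^is_*}$ and $B=B(r,2t)$. Note that $g$ does not depend on $n$. The
set $B$ is a union of unstable manifolds. For large $n$ we have
$m_*\le2t/\mu(R)$, so $f$ is $\mu_W$-a.e.\ constant on each $W$ outside $B$.
Disintegrating $\mu$, we obtain
\[
\Bigl|\int_{V_i}f\,d\mu-\int f(z)\,\mu_{W(z)}(V_i)\,d\mu(z)\Bigr|
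\le\int_B\mu_{W(z)}(V_i)\,d\mu(z).
\]
By Condition~S, $\eps^{-1}\mu_{W(\cdot)}(V_i)\to g$ in $L^1$, and by
Condition~P, $\mu(B)\to0$. Hence
\begin{equation}\label{eq:profile}
\eps^{-1}\int_{V_i}f\,d\mu=\int fg\,d\mu+o(1).
\end{equation}

Next, $f$ is almost invariant. Indeed, comparing the exponents of $f\circ T$
and $f$ term by term gives
\[
\|f\circ T-f\|_1\le\mu(R)\Bigl(\sup h+\sum_j|h_{j+1}-h_j|\Bigr)=O(p).
\]
As $f$ is bounded and $g$ is integrable, it follows that for each fixed $l$
\[
\int fg\,d\mu=\int(f\circ T^l)(g\circ T^l)\,d\mu
=\int f\,(g\circ T^l)\,d\mu+o(1).
\]
Averaging over $0\le l<K$, we find
\[
\limsup_{n\to\infty}\Bigl|\int fg\,d\mu-L_m\int g\,d\mu\Bigr|
\le\Bigl\|\frac1K\sum_{l<K}g\circ T^l-\int g\,d\mu\Bigr\|_1 .
\]
By the mean ergodic theorem the right side tends to $0$ as $K\to\infty$. The
lemma now follows from \eqref{eq:profile}, because
$\eps\int g\,d\mu=\lambda^{-i}c(s_*)\eps\sim\lambda^{-i}p$.
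\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:repp}]
Call $m\in[0,m_*)$ \emph{regular} if $h_{m-j}=h_m$ for $0\le j\le qk$. All but
$O(k)$ values of $m$ are regular. We split $R$ according to the number of
earlier visits in the current cluster, putting
\[
R_i=F^k(V_i\setminus V_{i+1})=\{|x|<r,\ \kappa^{i+1}r\le|y|<\kappa^ir\}.
\]
Let $z\in R_i$ with $i\le k$. The points $F^{-1}z,\dots,F^{-k}z$ lie in $Q(1)$,
and the intermediate iterates of $T$ lie outside $Q(2)$. So among
$T^{-1}z,\dots,T^{-qk}z$ exactly $i$ points belong to $R$, namely
$F^{-1}z,\dots,F^{-i}z$. For regular $m$ this means that
\[
f_m=e^{-ih_m}\,f_{m-qk}\circ F^{-k}\qquad\text{on }R_i .
\]
By \eqref{eq:recursion} and \eqref{eq:replace},
$|L_m-L_{m-qk}|\le qk\mu(R)\to0$. Hence for each fixed $i$, uniformly in
regular $m$, Lemma~\ref{lem:indep} gives
\[
\int_{R_i}f_m\,d\mu=e^{-ih_m}\int_{V_i\setminus V_{i+1}}f_{m-qk}\,d\mu
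=\theta(1-\theta)^ie^{-ih_m}\,pL_m+o(p).
\]
The part of $R$ outside $R_0,\dots,R_{I-1}$ is $V(r,\kappa^Ir)$, which has
measure $\sim\lambda^{-I}p$ by \eqref{eq:size}. Since $I$ is arbitrary, we may
sum over all $i$. Inserting the sum in \eqref{eq:recursion} yields
\[
L_{m+1}=\bigl(1-p\Psi(h_m)\bigr)L_m+o(p),\qquad\text{where}\quad
\Psi(w)=\frac{\theta(1-e^{-w})}{1-(1-\theta)e^{-w}} .
\]
Thus $L_{m+1}-e^{-p\Psi(h_m)}L_m$ is $o(p)$ uniformly in regular $m$. For the
other $m$ it is $O(p)$, by \eqref{eq:recursion}. These errors add up to
$m_*\,o(p)+O(kp)=o(1)$, so
\[
L_{m_*}=\exp\Bigl(-p\sum_{0\le m<m_*}\Psi(h(mp))\Bigr)+o(1)
\longrightarrow\exp\Bigl(-\int_0^\infty\Psi(h(x))\,dx\Bigr).
\]
Since $\Psi(w)=\theta\sum_{j\ge1}G(j)(1-e^{-jw})$, the limit is the Laplace
functional of the stated compound Poisson process. By \eqref{eq:laplace}, for
any bounded intervals $J_1,\dots,J_l$ the Laplace transform of
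$(N_n(J_1),\dots,N_n(J_l))$ converges to the required limit, and hence so does
its law. This gives convergence in distribution of the point processes
\cite[Chapter~4]{Kallenberg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
The event $\{M_n\le u_n\}=\{N_n([0,np))=0\}$ differs from
$\{N_n([0,\tau))=0\}$ by a set of measure at most $|np-\tau|+p\to0$. By
Theorem~\ref{thm:repp} its measure tends to $e^{-\theta\tau}$. The levels in
the last assertion satisfy
\[
\mu(\phi>u_n)\le\tau/n\le\mu(\phi>u_n-1/n).
\]
The outer terms are asymptotically equal by \eqref{eq:squares} and
\eqref{eq:replace}, so $n\mu(\phi>u_n)\to\tau$.
\end{proof}

\section{Background on unstable manifolds: densities and lengths}

By maximality, (\textbf{h1}) and (\textbf{h3}),
\begin{equation}\label{eq:contract}
T^{-j}W(z)\subset W(T^{-j}z),\qquad |T^{-j}W(z)|\le C\Lambda^{-j},
\qquad j\ge0 .
\end{equation}
Let $r^u(z)$ be the distance along $W(z)$ from $z$ to the nearer endpoint. The
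next lemma is classical, see \cite{KS} and \cite[Chapters~4 and~5]{CM}. We
recall the proof to show that no mixing or growth estimate is involved.

\begin{lemma}\label{lem:classical}
\begin{itemize}
\item[(a)] For almost every $W$, the function $\ln\rho_W$ is
$\gamma_0$-H\"older along $W$ with a uniform constant. In particular
$C^{-1}\le|W|\,\rho_W\le C$.
\item[(b)] $\mu(r^u<\eps)\le C\eps$ for all $\eps>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\nu_W$ be the probability on $W$ whose density at $z$ is proportional
to $\prod_{j\ge0}\cJ(T^{-j}z)/\cJ(T^{-j}z_0)$, where $z_0\in W$ is arbitrary.
By (\textbf{h3}) and \eqref{eq:contract} this density has the stated
regularity. Put $\psi=d\mu_W/d\nu_W$. The map $T^{-j}$ carries $\mu_W$ and
$\nu_W$ to the normalized restrictions to $T^{-j}W$ of the corresponding
measures on the unstable manifold containing it. So $\psi(T^jz)$ equals
$\psi(z)$ divided by the $\nu_{W(z)}$-average of $\psi$ over the arc
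$T^{-j}W(T^jz)$, which shrinks to $z$. By Lebesgue's differentiation theorem
$\psi\circ T^j\to1$ almost everywhere. As $\mu$ is invariant, $\psi=1$.

(b) The manifold $W(z)$ is constructed as a limit of images under $T^n$ of
unstable curves through $T^{-n}z$. Let $\eps$ be small and suppose that
$\dist(T^{-j}z,S_1)>\eps\Lambda^{-j}$ for all $j\ge1$. An unstable curve
extending a length $\eps\Lambda^{-j}$ on each side of $T^{-j}z$ misses $S_1$.
Its image therefore extends at least $\eps\Lambda^{-j+1}$ on each side of
$T^{-j+1}z$. By induction and passage to the limit, $r^u(z)\ge\eps$. So
(\textbf{h2}) and invariance give
$\mu(r^u<\eps)\le\sum_{j\ge1}C\eps\Lambda^{-j}$.
\end{proof}

We need two consequences. The integral in the first is Chernov's
$\mathcal Z$-function of the measure $\mu$, see \cite{CM}.

\begin{lemma}\label{lem:leaves}
\begin{itemize}
\item[(a)] $\int|W(z)|^{-1}\,d\mu(z)<\infty$.
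\item[(b)] For every point $w\in M$, we have
$\mu\{z:w\in\overline{W(z)}\}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $|W|>\eps$, then $\mu_W(r^u<\eps)\ge\eps/(C|W|)$ by
Lemma~\ref{lem:classical}(a). Lemma~\ref{lem:classical}(b) then gives
$\int_{\{|W|>\eps\}}|W|^{-1}d\mu\le C$. Let $\eps\to0$.

(b) Since $\mu$ has no atoms, \eqref{eq:contract} gives
$\mu(W)=\mu(T^{-j}W)\to0$, so each unstable manifold is a null set. Let $E$ be
the countable set of images of $w$ under finite compositions of the
continuously extended branches of $T^{-1}$. If $w\in\overline{W(z)}$, then
$\overline{T^{-j}W(z)}$ meets $E$ for every $j$. On the other hand, by
\eqref{eq:contract}, Lemma~\ref{lem:classical}(b) and the Borel--Cantelli
lemma, almost every $z$ satisfies $\overline{T^{-j}W(z)}\subset W(T^{-j}z)$
for large $j$. If both hold, then some $T^{-j}z$ lies on one of the countably
many unstable manifolds through points of $E$. Such $z$ form a null set.
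\end{proof}

\section{Checking condition S}\label{sec:S}

Fix $s\in(0,1]$ and let $\eps,s'<3/2$. Given an unstable manifold $W$, consider
the components $\Gamma$ of $W\cap Q(2)$ that meet $Q(3/2)$. Their number is
uniformly bounded, because $|W|\le C$ and between two of them $W$ has to reach
$\partial Q(2)$. Each $\Gamma$ is a graph of bounded slope over an interval of
the $x$-axis. By Lemma~\ref{lem:classical}(a) and the curvature bound, the
density $\sigma_\Gamma$ of $\mu_W|_\Gamma$ with respect to $dx$ is at most
$C/|W|$ and extends continuously to the closed interval. In particular
\begin{equation}\label{eq:dominate}
\eps^{-1}\mu_W\bigl(V(\eps,s')\bigr)\le C/|W| .
\end{equation}

By Lemma~\ref{lem:leaves}(b), the closure of almost every $W$ avoids the two
points $(0,\pm s)$. Fix such a $W$ and let $\eps\to0$, $s'\to s$. If
$\overline\Gamma$ misses the segment $\{0\}\times[-s,s]$, then eventually
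$\Gamma$ misses $V(\eps,s')$. Otherwise $\overline\Gamma$ meets the $y$-axis at
a single point, which is interior to that segment. Then eventually
$\Gamma\cap V(\eps,s')=\Gamma\cap\{|x|<\eps\}$. So
$\eps^{-1}\mu_W(\Gamma\cap V(\eps,s'))$ tends to $2\sigma_\Gamma(0)$, or to
$\sigma_\Gamma(0)$ if $\Gamma$ ends on the axis.

Thus the left side of \eqref{eq:dominate} converges almost everywhere to a
function $g_s$ that depends only on $s$. By Lemma~\ref{lem:leaves}(a) and
dominated convergence, it converges in $L^1(\mu)$.

Since $FV(\eps,s)=V(\lambda\eps,\kappa s)$, invariance gives
$c(s)=\lambda c(\kappa s)$. The $\eps$-neighbourhood of the arc
$\{0\}\times[-\frac12,\frac12]$ lies in $V(C\eps,1)$ for small $\eps$, so
$c(1)>0$ by (\textbf{h0}). Finally, $c$ is nondecreasing and
$c(\kappa^i)=\lambda^{-i}c(1)$, so $c(s)>0$ for all $s$. This proves
Condition~S, and with it \eqref{eq:squares}.

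\section{Checking condition P}\label{sec:P}

Let $B_j=\{z:0<\mu_{W(z)}(T^jQ(r))<1\}$. If $z\in B_j$, then the curve
$T^{-j}W(z)$ meets both $Q(r)$ and its complement.

First fix $j$. A point $z$ that belongs to $B_j$ for arbitrarily small $r$
satisfies $\zeta\in\overline{W(T^{-j}z)}$. So $\mu(B_j)\to0$ as $r\to0$, by
Lemma~\ref{lem:leaves}(b).

Now let $j>j_0$, with $j_0$ large and $r$ small. By \eqref{eq:contract},
\[
T^{-j}B_j\subset Q(r+\delta_j)\setminus Q(r-\delta_j),\qquad
\delta_j=C\Lambda^{-j},
\]
where a square of nonpositive radius is empty. There are $O(|\ln r|)$ indices
with $\delta_j>r^2$, and for these $\mu(B_j)\le C(r+\delta_j)$ by
\eqref{eq:squares}. For the remaining indices we replace $\delta_j$ by $r^2$.
This gives
\[
\sum_{j_0<j\le t/\mu(Q(r))}\mu(B_j)\le Cr|\ln r|+C\Lambda^{-j_0}
+t\,\frac{\mu(Q(r+r^2))-\mu(Q(r-r^2))}{\mu(Q(r))}.
\]
The last term tends to $0$ by \eqref{eq:squares}. Hence
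$\limsup_{r\to0}\mu(B(r,t))\le C\Lambda^{-j_0}$ for every large $j_0$. This
proves Condition~P and completes the proofs of Theorems~\ref{thm:max}
and~\ref{thm:repp}.

\section{Applications to Sinai dispersing billiards}

Consider a billiard on the two-torus with finitely many disjoint convex
scatterers, whose boundaries are $C^3$ and have positive curvature. The horizon
may be finite or infinite. Let $T$ be the collision map and $\mu$ its smooth
invariant measure, which is ergodic \cite{Sinai}. Let $\zeta$ be a periodic
point whose orbit has no grazing collision. The density of $\mu$ is
proportional to the cosine of the angle of reflection. It is therefore bounded
below near $\zeta$, and (\textbf{h0}) holds.

Choose the homogeneity strips so that the orbit of $\zeta$ lies inside the
central one, and let $W(z)$ be the maximal homogeneous unstable manifold
through $z$. Assumption (\textbf{h2}) and the distortion bound entered our
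proof only through Lemma~\ref{lem:classical}. For billiards both parts of that
lemma are proved directly in \cite[Sections~5.2, 5.5 and~5.6]{CM}. The cones,
the curvature bound, the contraction in \eqref{eq:contract} and the continuous
extension of the branches are described in \cite[Chapter~4]{CM}.

Theorems~\ref{thm:max} and~\ref{thm:repp} therefore hold at every such $\zeta$.
In particular the number of exceedances has a P\'olya--Aeppli limit: for $t>0$
we have $\mu(N_n([0,t))=0)\to e^{-\theta t}$, and for $k\ge1$
\[
\mu\bigl(N_n([0,t))=k\bigr)\longrightarrow
e^{-\theta t}\sum_{j=1}^k\binom{k-1}{j-1}
\frac{(\theta^2t)^j}{j!}\,(1-\theta)^{k-j}.
\]

\end{document}
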